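\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\e{\varepsilon}
\def\p{\partial}

\title{A Transfer Principle for Reflecting Stochastic Differential Equations with Measurable Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We prove that a nondegenerate reflecting stochastic differential equation has a unique strong solution for every bounded measurable drift, provided that the driftless equation is solvable and obeys a weak Lipschitz estimate, and that the domain satisfies an exterior corkscrew condition. No smoothness of the boundary or of the directions of reflection is used. The theorem covers, with multiplicative noise, the classical settings of Tanaka, Saisho, Harrison--Reiman and Dupuis--Ishii, including oblique reflection at corners. For additive noise we also extend Davie's path-by-path uniqueness theorem to reflecting equations, for all initial conditions simultaneously. An example shows that strong well-posedness of the driftless equation is not sufficient by itself.

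\vspace{3mm}
\noindent\textbf{Key Words:} reflecting diffusion; measurable drift; oblique reflection; non-smooth domain; pathwise uniqueness; path-by-path uniqueness.

\vspace{3mm}
\noindent\textbf{AMS Mathematics Subject Classification:} Primary 60H10. Secondary 60H50, 60J60.

\tableofcontents

\section{Introduction}

Let $D\subsetneq\R^d$ be a domain. For $t\ge0$ and $x\in\p D$ let $\gamma(t,x)$ be a set of unit vectors, the directions of reflection, and suppose that $\gamma$ has a Borel graph. We ask for which $D$ and $\gamma$ the Zvonkin--Veretennikov theorem on strong solutions with measurable drift remains true in the presence of reflection.

To be precise, let $y$ be a right-continuous path in $\bar D$. A continuous path $\eta$ of locally bounded variation, starting from $0$, is a \emph{reflection term} for $y$ if $d\eta=\nu\,d|\eta|$, where $y_t\in\p D$ and $\nu_t\in\gamma(t,y_t)$ for $d|\eta|$-a.e.\ $t$. Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space with the usual conditions. We look for continuous adapted processes $(X,L)$ such that
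\begin{equation}\label{sde}
\left\{\begin{aligned}
&X_t=x+\int_0^t\sigma(X_s)\,dW_s+\int_0^tb(s,X_s)\,ds+L_t\in\bar D,\\
&L\text{ is a reflection term for }X.
\end{aligned}\right.
\end{equation}
Throughout, $b$ is bounded and Borel, and $\sigma:\R^d\to\R^{d\times d}$ is Lipschitz and bounded, with bounded inverse.

For Lipschitz coefficients, \eqref{sde} is understood in many geometries. Normal reflection was treated by Tanaka \cite{Ta} and C\'epa \cite{Ce} in convex domains, and by Lions and Sznitman \cite{LS} and Saisho \cite{Sa} under an exterior sphere condition. Harrison and Reiman \cite{HR} constructed the obliquely reflecting Brownian motions in an orthant that describe queueing networks. Bass and Burdzy \cite{BB} proved pathwise uniqueness in the critical case of that theory. Dupuis and Ishii treated polyhedra in \cite{DI1}, and variable oblique reflection in non-smooth domains in \cite{DI2}. Monotone and other non-Lipschitz coefficients appear in \cite{MR} and \cite{HMY}.

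Without reflection, Zvonkin \cite{Zv} and Veretennikov \cite{Ve} showed that the drift needs no regularity. Davie \cite{Da} proved for additive noise that uniqueness even holds for almost every fixed Brownian path. With reflection, T.~Zhang \cite{Zh} settled dimension one. Yang and Zhang \cite{YZ} obtained strong well-posedness in all dimensions for $\sigma=I$ and normal reflection in a bounded $C^3$ domain. Wang \cite{Wa} allowed multiplicative noise and unbounded drifts, again for normal reflection on a smooth boundary. These two papers remove the drift by solving a Neumann problem in $D$. They need second derivative estimates up to the boundary, which fail in general at corners.

Our purpose is to show that the problem with measurable drift reduces to an estimate for the equation without drift. Write $|h|_{s,t}$ for the variation of a path $h$ on $(s,t]$, and consider the \emph{perturbed driftless equation}
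\begin{equation}\label{pert}
dY_t=\sigma(Y_t)\,dW_t+dh_t+dL^Y_t,\qquad Y_t\in\bar D.
\end{equation}
Here $L^Y$ is a reflection term for $Y$, and $h$ is adapted, right-continuous and of locally bounded variation. We allow $h$ to have finitely many jumps in each bounded interval, provided that each jump segment $[Y_{t-},Y_t]$ lies in $D$. Our hypotheses are the following.

\begin{itemize}
\item[(E)] There is $\theta\in(0,1)$ such that $B(z,r)\setminus\bar D$ contains a ball of radius $\theta r$ for all $z\in\p D$ and $r\in(0,1]$.

\item[(S)] There are $\Lambda>1$ and $\e_0\in(0,1)$ with the following property. Let $(X,L)$ solve the driftless equation and let $(Y,L^Y)$ solve \eqref{pert} on an interval $[0,T]$, with the same $W$. Let $S\le T$ be a stopping time and $r\in(0,\e_0]$. Then on $\{|X_S-Y_S|\le r\}$, with conditional probability at least $\e_0$ given $\F_S$, we have $|X_t-Y_t|\le\Lambda r$ for all $t\in[S,T]$ such that
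\begin{equation}\label{budget}
|h|_{S,t}\le r\quad\text{and}\quad t-S+|L|_{S,t}+|L^Y|_{S,t}\le\e_0 .
\end{equation}
\end{itemize}

Condition (E) holds in every convex domain and every bounded Lipschitz domain. Condition (S) is a weak form of the estimate by which one treats Lipschitz drifts. We prove three results.

\begin{enumerate}
\item Under (E) and (S), pathwise uniqueness holds for \eqref{sde} for every bounded Borel $b$. If the driftless equation has a weak solution, then \eqref{sde} has a strong solution (Theorem \ref{main}). This applies to normal reflection in convex domains and in Saisho's domains, to polyhedra with a Lipschitz Skorokhod map, and to both settings of \cite{DI2} (Theorem \ref{classes}).

\item Let $\sigma$ be constant, and suppose that the reflection is normal in one of the domains just named, or is of Harrison--Reiman type. Then for almost every Brownian path, \eqref{sde} has exactly one solution from every initial time and point, with no adaptedness required. The solutions form a continuous semiflow (Theorem \ref{pbp}).

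\item Condition (S) cannot be replaced by strong well-posedness of the driftless equation. There is a H\"older continuous field of reflection in a half-space for which the driftless equation is solved explicitly, while a $C_b^\infty$ drift destroys strong existence (Theorem \ref{ex}).
\end{enumerate}

The first result contains the theorem of \cite{YZ}. It does not cover the unbounded drifts of \cite{Wa}. To our knowledge, neither 1 nor 2 was known for obliquely reflecting processes that reach the corners, and 2 is new even for normal reflection in a ball.

No boundary value problem is solved in the proof. Let $\rho$ denote the distance to $\p D$. Where $\rho$ is of order $\ell$, the drift changes the difference of two solutions by a relative amount of order $\ell$ in time $\ell^2$. We regard these changes as the perturbation $h$ in \eqref{pert}. Down to scale $\delta$ their total relative size is about
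\[
\int\frac{dt}{\delta\vee\rho(X_t)},
\]
which is essentially bounded by $\log(1/\delta)$ times the variation of $L$. By (S), the difference needs a total relative perturbation of order $\log(1/\delta)$ to grow from $\delta$ to $\sqrt\delta$. Each such passage therefore uses a fixed amount of reflection. Two solutions that separate would make infinitely many passages, as in Osgood's criterion for ordinary differential equations.

The paper is arranged as follows. In Section 2, we estimate the time spent near the boundary.

In Section 3, we apply the Zvonkin transformation on small interior balls. In Section 4, we join these local estimates and approximate one solution of \eqref{sde} by a solution of \eqref{pert}.

In Section 5, we prove existence and uniqueness, and we verify (S) in the classical settings.

In Section 6, we prove path-by-path uniqueness. The appendix contains the example.

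We end with some conventions. $B(x,r)$ is an open ball, and $b$ is extended by zero outside $\bar D$. The letters $c,C$ denote positive constants that may change between lines. Unless indicated otherwise, they depend only on $d$, the bounds on $\sigma$ and $b$, and the constants in our hypotheses. When $(X,L)$ and $(X',L')$ are two solutions driven by the same $W$, we write $\xi=X'-X$. In Sections 2--4 solutions may start at any time and point.

\section{Time spent near the boundary}

In this section, we use (E) to show that a solution cannot spend much time near $\p D$ without being pushed.

\begin{lem}\label{occ}
Assume (E). There are $c_0,C>0$ such that for every solution $(X,L)$ of \eqref{sde}, all finite stopping times $S\le S'$ and all $r\in(0,1]$,
\[
\int_S^{S'}1_{\{\rho(X_t)\le r\}}\,dt\le Cr|L|_{S,S'}+r^2Z_r,
\]
where $0\le Z_r\le r^{-2}(S'-S)$ and $Ee^{c_0Z_r}\le4$.
\end{lem}

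\begin{proof}
We use the support theorem in the following form \cite[Section I.8]{Ba}. If $U$ is an It\^o process starting from $0$ whose drift, diffusion matrix and inverse diffusion matrix are bounded, then $P(|U_1-a|<\theta/4)\ge p$ for $|a|\le2$. Here $p>0$ depends only on $d$, $\theta$ and these bounds.

Fix $u\in[0,1)$ and set
\[
t_i=S+(i+u)r^2,\qquad \alpha_i=1_{\{\rho(X_{t_i})\le r\}},\qquad \beta_i=1_{\{|L|_{t_i,t_{i+1}}\ge\theta r/2\}}.
\]
On $\{\alpha_i=1\}$, condition (E) gives an $\F_{t_i}$-measurable point $a\in B(X_{t_i},2r)$, chosen from a countable dense set, at distance at least $3\theta r/4$ from $\bar D$. By the support theorem and scaling, the point $X_{t_{i+1}}-(L_{t_{i+1}}-L_{t_i})$ lies in $B(a,\theta r/4)$ with conditional probability at least $p$. Since $X_{t_{i+1}}\in\bar D$, this forces $\beta_i=1$. Hence $E[e^{-\beta_i}|\F_{t_i}]\le e^{-c_0\alpha_i}$ with $c_0=p/2$, and $\exp\sum_{i<n}(c_0\alpha_i-\beta_i)$ is a supermartingale.

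Stop it at the first $n$ with $t_n\ge S'$. As $\sum_{t_i<S'}\beta_i\le1+2|L|_{S,S'}/(\theta r)$, we get
\[
E\exp\Big(c_0\sum_{t_i<S'}\alpha_i-\frac{2}{\theta r}|L|_{S,S'}\Big)\le e .
\]
The integral of $\sum_{t_i<S'}\alpha_i$ over $u\in[0,1)$ is $r^{-2}O$, where $O$ is the occupation time in the statement. By Jensen's inequality, the variable
$Z_r=\big(r^{-2}O-2|L|_{S,S'}/(c_0\theta r)\big)^+$ satisfies $Ee^{c_0Z_r}\le1+e$.
\end{proof}

\begin{prp}\label{logocc}
Assume (E). There is $C_0$ such that for every solution, all finite stopping times $S\le S'\le S+1$ and all $\delta\in(0,\frac12]$,
\[
\int_S^{S'}\frac{dt}{\delta\vee\rho(X_t)}\le C_0\log(1/\delta)\,|L|_{S,S'}+\Theta,
\]
where $\Theta\ge0$ and $Ee^{m\Theta}\le C(m)$ for every $m>0$.
\end{prp}

\begin{proof}
With $r$ running over $1,\frac12,\frac14,\dots$, we have
\[
\frac1{\delta\vee\rho}\le1+\sum_{r\ge\delta}\frac2r\,1_{\{\rho\le r\}}.
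\]
Lemma \ref{occ} gives the inequality with $\Theta=1+\sum_r2rZ_r$. The terms with $r>c_0/(4m)$ are bounded by a constant depending on $m$, since $Z_r\le r^{-2}$. For the other terms, the weights $2mr$ add up to at most $c_0$, and H\"older's inequality applies.
\end{proof}

\section{Zvonkin transformation on small interior balls}

In this section and the next, $(X,L)$ and $(X',L')$ are two solutions of \eqref{sde} with the same $W$. Put
\[
\tilde W_t=W_t+\int_0^t\sigma(X_s)^{-1}b(s,X_s)\,ds,
\]
so that $dX=\sigma(X)\,d\tilde W+dL$. The following lemma uses the method of \cite{Zv,Ve}, with maximal functions as in \cite{XZ}. What matters for us is the factor $\ell$ in the estimate.

\begin{lem}\label{interior}
There is $\lambda_0\in(0,\frac12]$ with the following property. Let $S$ be a finite stopping time and let $\ell>0$ be $\F_S$-measurable. Let $\bar Y$ solve
\[
d\bar Y=\sigma(\bar Y)\,d\tilde W,\qquad \bar Y_S=X'_S
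\]
in $\R^d$. Let $S'$ be the minimum of $S+\ell^2$ and the first time at which one of $X,X',\bar Y$ is at distance $\ell/2$ from its position at time $S$. Then on the event $\{\ell\le\lambda_0\wedge\rho(X_S)\wedge\rho(X'_S)\}$ we have, for every $m\ge1$,
\begin{equation}\label{int}
E\Big[\sup_{[S,S']}|X'-\bar Y|^m\Big|\F_S\Big]\le C(m)\,\ell^m|\xi_S|^m,\qquad E[S'-S|\F_S]\ge c\,\ell^2 .
\end{equation}
\end{lem}

\begin{proof}
There is no reflection on $[S,S']$, so the three processes are It\^o processes with bounded coefficients there. The second bound follows from Doob's inequality.

For the first, condition on $\F_S$, shift time by $S$, and rescale space by $\ell$ and time by $\ell^2$. We keep the same notation. Now $S=0$, $S'\le1$, and both $\|b\|_\infty$ and the Lipschitz constant of $\sigma$ are at most $C\ell$. Up to time $S'$, the processes $X$ and $X'$ stay in a union $U$ of two unit balls, so we may replace $b$ by $b1_U$.

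Let $q=2d+4$. By the $L^q$ theory of parabolic equations and the Sobolev embedding \cite[Section IV.9 and Lemma II.3.3]{LSU}, the problem
\[
\p_tv+\tfrac12\sum_{i,j}(\sigma\sigma^*)_{ij}\p_i\p_jv+b\cdot\nabla v=-b\ \text{ on }(0,1)\times\R^d,\qquad v(1,\cdot)=0
\]
has a solution with continuous gradient and $\|v\|_{W^{1,2}_q}+\|\nabla v\|_\infty\le C\ell$. Choose $\lambda_0$ so that this bound is at most $\frac12$. Set $\zeta_t=\xi_t+v(t,X'_t)-v(t,X_t)$. Then $|\zeta-\xi|\le C\ell|\xi|\le\frac12|\xi|$. By the It\^o--Krylov formula \cite[Chapter 2]{Kr}, up to time $S'$,
\[
d\zeta_t=\big(\Sigma(t,X'_t)-\Sigma(t,X_t)\big)dW_t,\qquad\Sigma=(I+\nabla v)\sigma .
\]

Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $x$, and let $g=1+\ell^{-1}\mathcal M|\nabla^2v|$. Then $\|g\|_{L^q([0,1]\times U)}\le C$. The pointwise maximal function inequality for Sobolev functions gives, for a.e.\ $t\le S'$,
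\[
|\Sigma(t,X'_t)-\Sigma(t,X_t)|\le C\ell\,G_t|\zeta_t|,\qquad G_t=\big(g(t,X_t)+g(t,X'_t)\big)1_{\{t\le S'\}}.
\]
By Krylov's estimate \cite[Chapter 2]{Kr} and H\"older's inequality,
\[
E\Big[\int_s^tG_u^2\,du\Big|\F_s\Big]\le C\|g^2\|_{L^{d+1}([s,t]\times U)}\le C(t-s)^{\frac1{d+1}-\frac1{d+2}} .
\]
By Khasminskii's lemma, every exponential moment of $\int_0^1G_t^2dt$ is bounded by a constant.

We can write $d|\zeta|^2=|\zeta|^2(dM+dA)$, with a continuous local martingale $M$ and an increasing process $A$ such that $d\langle M\rangle+dA\le CG^2dt$. Solving this linear equation gives $\|\sup_{[0,S']}|\zeta|\|_{L^m}\le C(m)|\zeta_0|$ for all $m$. The Burkholder--Davis--Gundy and H\"older inequalities then yield $\|\sup_{[0,S']}|\zeta-\zeta_0|\|_{L^m}\le C(m)\ell|\zeta_0|$. Hence
\[
\Big\|\sup_{[0,S']}|X'-X-\xi_0|\Big\|_{L^m}\le C(m)\,\ell\,|\xi_0| .
\]
The same bound holds for $\bar Y-X-\xi_0$, because $\bar Y$ and $X$ solve the same equation, with coefficients of Lipschitz constant at most $C\ell$. Subtracting proves \eqref{int}.
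\end{proof}

\section{Construction of perturbed driftless solutions}

In this section, we replace $X'$ by a solution $Y$ of \eqref{pert} with the same reflection term, and we estimate the perturbation $h$.

Fix a finite stopping time $S$ and numbers $0<\delta<\lambda\le\lambda_0$. Set
\[
\varrho_t=\rho(X_t)\wedge\rho(X'_t),\qquad\ell(t)=\delta\vee(\varrho_t\wedge\lambda),\qquad J^\delta_{s,t}=\int_s^t\frac{du}{\ell(u)} .
\]
Under (E), Proposition \ref{logocc} gives, for finite stopping times $T_1\le T_2\le T_1+1$,
\begin{equation}\label{J}
J^\delta_{T_1,T_2}\le C_0\log(1/\delta)\big(|L|_{T_1,T_2}+|L'|_{T_1,T_2}\big)+\lambda^{-1}+\Theta+\Theta' .
\end{equation}
We define stopping times $S=\tau_0<\tau_1<\cdots$ and costs $\kappa_j\ge0$ by induction. Write $\ell_j=\ell(\tau_j)$, and put $Y=X'$ before time $S$.

\emph{Interior steps.} If $\varrho_{\tau_j}>\delta$, apply Lemma \ref{interior} at time $\tau_j$ with $\ell=\ell_j$. Let $\tau_{j+1}$ be the resulting time $S'$, put $Y=\bar Y$ on $[\tau_j,\tau_{j+1})$, and set
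\[
\kappa_j=|\xi_{\tau_j}|^{-1}\sup_{[\tau_j,\tau_{j+1}]}|X'-\bar Y| .
\]
If $\xi_{\tau_j}=0$, the supremum vanishes by \eqref{int}, and we put $\kappa_j=0$.

\emph{Boundary steps.} If $\varrho_{\tau_j}\le\delta$, let $\tau_{j+1}$ be the minimum of $\tau_j+\delta^2$ and the next time at which $\varrho=2\delta$. Put $Y=X'$ on $[\tau_j,\tau_{j+1})$ and $\kappa_j=(\tau_{j+1}-\tau_j)/\delta$.

A bounded time interval contains finitely many boundary steps, since $\varrho$ is continuous. It contains finitely many interior steps by the conditional Borel--Cantelli lemma, since their durations are bounded and have conditional means at least $c\delta^2$. Thus $\tau_j\to\infty$.

\begin{lem}\label{pseudo}
The process $Y$ solves \eqref{pert} with $\tilde W$ in place of $W$, with $L^Y=L'$ and $Y_S=X'_S$. There is $C_1\ge1$ such that for all $t\ge S$,
\[
\max\big(|h|_{S,t},\,|X'_t-Y_t|\big)\le C_1\sum_{j:\,\tau_j<t}\kappa_j\big(\delta+|\xi_{\tau_j}|\big).
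\]
\end{lem}

\begin{proof}
During an interior step, $Y$ and $X'$ stay in a closed ball contained in $D$, and $h$ and $L'$ are constant. At the end of the step, $h$ jumps by $X'_{\tau_{j+1}}-Y_{\tau_{j+1}-}$. This jump has length at most $\kappa_j|\xi_{\tau_j}|$, and the jump segment lies in that ball.

At all other times $Y=X'$, so $L'$ is a reflection term for $Y$, and
\[
dh_t=\big(b(t,X'_t)-\sigma(X'_t)\sigma(X_t)^{-1}b(t,X_t)\big)dt .
\]
Hence a boundary step contributes at most $C\kappa_j\delta$ to the variation of $h$.
\end{proof}

\begin{lem}\label{cost}
Put $J_j=J^\delta_{\tau_j,\tau_{j+1}}$. Then $J_j\le2\lambda$. There is $C_2$, independent of $\delta$ and $\lambda$, such that:

$(\mathrm i)$ $E[\kappa_j|\F_{\tau_j}]\le C_2E[J_j|\F_{\tau_j}]$;

$(\mathrm{ii})$ for every $a\ge1$ and every integer $m\ge2$ there is $\lambda(a,m)\in(0,\lambda_0]$ such that, if $\lambda\le\lambda(a,m)$, then
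$\prod_{j<n}(1+a\kappa_j)^me^{-maC_2J_j}$ is an $(\F_{\tau_n})$-supermartingale.
\end{lem}

\begin{proof}
On a boundary step, $\delta\le\ell(t)\le2\delta$. So $J_j\le\delta$ and $\kappa_j\le2J_j$, and both claims hold pathwise for that step if $C_2\ge2$.

On an interior step, $\frac12\ell_j\le\ell(t)\le\frac32\ell_j$. So $J_j\le2\ell_j$, and by \eqref{int},
\[
E[J_j|\F_{\tau_j}]\ge c\,\ell_j,\qquad E[\kappa_j^m|\F_{\tau_j}]\le C(m)\ell_j^m .
\]
Choose $C_2\ge2$ so that $E[\kappa_j-C_2J_j|\F_{\tau_j}]\le-\ell_j$. This proves (i). By Taylor's formula,
\[
(1+a\kappa_j)^me^{-maC_2J_j}\le1+ma(\kappa_j-C_2J_j)+C(a,m)\big(\kappa_j^2+\kappa_j^m+J_j^2\big).
\]
The conditional mean of the right side is at most $1-ma\ell_j+C(a,m)\ell_j^2$. Since $\ell_j\le\lambda$, this is at most $1$ when $\lambda$ is small.
\end{proof}

\section{Existence and uniqueness}

In this section, we prove the transfer principle and then apply it to the classical reflection problems.

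\begin{thm}\label{main}
Assume (E) and (S). Then pathwise uniqueness holds for \eqref{sde}, for every bounded Borel $b$ and every $x\in\bar D$. If the driftless equation has a weak solution starting from $x$, then \eqref{sde} has a unique strong solution.
\end{thm}

\begin{proof}
Girsanov's theorem turns a weak solution of the driftless equation into a weak solution of \eqref{sde}. By the Yamada--Watanabe theorem \cite{Ku}, only pathwise uniqueness needs a proof.

Let $X,X'$ be solutions with the same $W$ and the same initial point. Let $S_*=\inf\{t:\xi_t\ne0\}$ and fix $T>0$. We show that $P(S_*<T)=0$. Put $\bar S=S_*\wedge T$ and
\[
\tau=\inf\{t\ge\bar S:\ t-\bar S+|L|_{\bar S,t}+|L'|_{\bar S,t}\ge\e_0\}.
\]
Then $\bar S<\tau\le T+1$. Define
\[
r_k=(\Lambda+2)^{-k},\qquad S_k=\tau\wedge\inf\{t:|\xi_t|\ge r_k\}.
\]
The times $S_k$ decrease to $S_\infty=S_*\wedge\tau\ge\bar S$, and
\begin{equation}\label{lim}
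\lim_{k\to\infty}P(S_k<\tau)=P(S_*<\tau)\ge P(S_*<T).
\end{equation}

Fix $\lambda\in(0,\lambda_0]$, and let $k$ be so large that $r_k<\lambda\wedge\e_0$. Carry out the construction of Section 4 with $S=S_k$ and $\delta=r_k$, and set
\[
V_k=\sum_{j:\,\tau_j<S_{k-1}}\kappa_j .
\]
The event $\{\tau_j<S_{k-1}\}$ belongs to $\F_{\tau_j}$, and at most one step in this sum ends after $S_{k-1}$. So Lemma \ref{cost} gives
\begin{equation}\label{upper}
EV_k\le C_2\big(EJ^{r_k}_{S_k,S_{k-1}}+2\lambda\big).
\end{equation}

Next we bound $EV_k$ from below. Let $\tilde P$ be the equivalent measure under which $\tilde W$ is a Brownian motion on $[0,T+1]$. Under $\tilde P$, condition (S) applies to $X$ and $Y$ with $S=S_k$ and $r=r_k$. Let $G_k$ be the event described in (S). By the Cauchy--Schwarz inequality and the boundedness of $\sigma^{-1}b$,
\[
\e_0\le\tilde P(G_k|\F_{S_k})\le C(T)\,P(G_k|\F_{S_k})^{1/2}.
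\]
Thus $P(G_k|\F_{S_k})\ge p$, where $p>0$ does not depend on $k$ or $\lambda$.

Suppose that $G_k$ occurs, that $t:=S_{k-1}<\tau$, and that $C_1(\Lambda+3)V_k\le1$. We have $|\xi|\le(\Lambda+2)r_k$ up to time $t$. Lemma \ref{pseudo} therefore gives $|h|_{S_k,t}\le r_k$ and $|X'_t-Y_t|\le r_k$. The second inequality in \eqref{budget} holds by the definition of $\tau$. Hence $|X_t-Y_t|\le\Lambda r_k$ and $|\xi_t|\le(\Lambda+1)r_k$. This is impossible, because $|\xi_t|=r_{k-1}=(\Lambda+2)r_k$. By Markov's inequality, it follows that
\begin{equation}\label{lower}
p\,P(S_k<\tau)\le P(G_k\cap\{S_k<\tau\})\le P(S_k<\tau=S_{k-1})+C\,EV_k .
\end{equation}

Now average \eqref{lower} over $N<k\le2N$. The events $\{S_k<\tau=S_{k-1}\}$ are disjoint. Since $J^\delta$ increases as $\delta$ decreases,
\[
\sum_{k=N+1}^{2N}J^{r_k}_{S_k,S_{k-1}}\le J^{r_{2N}}_{S_\infty,S_N}.
\]
Using \eqref{upper}, \eqref{J} and $\log(1/r_{2N})=2N\log(\Lambda+2)$, we obtain
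\[
p\,P(S_N<\tau)\le C\,E\big(|L|_{S_\infty,S_N}+|L'|_{S_\infty,S_N}\big)+\frac{C(1+\lambda^{-1})}{N}+C\lambda .
\]
The variable under the expectation is at most $\e_0$, and it tends to $0$ as $N\to\infty$ because $L$ and $L'$ are continuous. Let $N\to\infty$ and then $\lambda\to0$. By \eqref{lim}, $P(S_*<T)=0$. Thus $X=X'$, and then $L=L'$.
\end{proof}

We now give two sufficient conditions for (S).

\begin{itemize}
\item[(T)] There are $C$ and functions $f_r$, $0<r\le1$, of class $C^1$ on a neighborhood of $\bar D\times\bar D$, with the following properties, where $n=r+|x-y|$:
\begin{gather*}
C^{-1}n^2\le f_r(x,y)\le Cn^2,\qquad|\nabla f_r(x,y)|\le Cn,\\
\nabla^2f_r\le C\begin{pmatrix}I&-I\\-I&I\end{pmatrix}+Cn^2\begin{pmatrix}I&0\\0&I\end{pmatrix}\quad\text{as distributions},\\
\nabla_xf_r(x,y)\cdot\nu\le Cn^2\quad(x\in\p D,\ y\in\bar D,\ \nu\in\gamma(t,x)),\\
\nabla_yf_r(x,y)\cdot\nu\le Cn^2\quad(x\in\bar D,\ y\in\p D,\ \nu\in\gamma(t,y)).
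\end{gather*}
\item[(L)] The field $\gamma$ does not depend on time, and there is $C$ such that
$\sup_{[0,t]}|y-y'|\le C\sup_{[0,t]}|w-w'|$
whenever $w,w'$ are c\`adl\`ag and $y-w$, $y'-w'$ are reflection terms for $y$, $y'$.
\end{itemize}

\begin{lem}\label{crit}
Each of (T) and (L) implies (S).
\end{lem}

\begin{proof}
Let $\Lambda\ge2$, and work on $\{|X_S-Y_S|\le r,\ S<T\}$. Let $\tau$ be the infimum of the times $t\in[S,T]$ at which $|X_t-Y_t|>\Lambda r$ or \eqref{budget} fails, with $\tau=T$ if there is none. Then $\tau>S$. We claim that
\begin{equation}\label{moment}
E\big[|X_\tau-Y_{\tau-}|^2\big|\F_S\big]\le Cr^2(\Lambda+\e_0\Lambda^2),
\end{equation}
with $C$ independent of $\Lambda$ and $\e_0$.

Under (T), apply It\^o's formula to mollifications of $f_r$ along $(X,Y)$ on $[S,\tau)$, and pass to the limit. On this interval $n\le2\Lambda r$. The initial value is at most $Cr^2$. Since $\sigma$ is bounded and Lipschitz, the second order terms and the reflection terms contribute at most $C\Lambda^2r^2\e_0$. The perturbation $h$, including its jumps, contributes at most $C\Lambda r^2$. The stochastic integral has conditional mean zero. This gives \eqref{moment}.

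Under (L), we have
\[
|X_\tau-Y_{\tau-}|\le C\Big(2r+\sup_{S\le t\le\tau}\Big|\int_S^t\big(\sigma(X_u)-\sigma(Y_u)\big)dW_u\Big|\Big),
\]
and \eqref{moment} follows from Doob's inequality.

If the event in (S) fails, then $|X_\tau-Y_\tau|\ge\Lambda r$ and $|h|_{S,\tau}\le r$, so that $|X_\tau-Y_{\tau-}|\ge(\Lambda-1)r$. By \eqref{moment}, the conditional probability of this is at most $C(\Lambda^{-1}+\e_0)$. It is below $\frac12$ for large $\Lambda$ and small $\e_0\le\frac12$.
\end{proof}

We consider four settings. In all of them $\gamma$ is independent of time.

\begin{itemize}
\item[(a)] \emph{Normal reflection.} Here $\gamma(x)$ consists of the unit vectors $\nu$ such that $B(x-r\nu,r)\cap D=\emptyset$ for some $r>0$. The domain is convex, or it satisfies the two conditions of \cite{Sa}:

(A) each $\gamma(x)$ is nonempty, and one radius $r_0$ works for all $x$ and $\nu\in\gamma(x)$;

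(B) there is $\beta>0$ such that each $z\in\p D$ admits a unit vector $e$ with $e\cdot\nu\ge\beta$ for all $x\in\p D\cap B(z,\beta)$ and $\nu\in\gamma(x)$.

\item[(b)] \emph{Polyhedra.} $D$ is a convex polyhedron with a constant direction on each face, and $\gamma(x)$ consists of the unit vectors in the cone generated by the directions of the faces containing $x$. The Skorokhod problem is solvable for every continuous path, and (L) holds. Sufficient conditions are given in \cite{DI1}. The basic example is the orthant, with directions given by the columns of $R=I-Q$, where $|Q|=(|Q_{ij}|)$ has spectral radius less than one \cite{HR,DI1}.

\item[(c)] \emph{Variable oblique reflection.} $D$ is bounded and satisfies the assumptions of Case 1 or Case 2 in \cite{DI2}. In Case 1, $\gamma$ is a $C^2$ vector field and there is $\beta\in(0,1)$ such that $B(x-t\gamma(x),\beta t)\cap D=\emptyset$ for $x\in\p D$ and $0<t\le\beta$. In Case 2, $D$ is a finite intersection of $C^1$ domains, each with its own field of directions, subject to the corner conditions of \cite[Section 3]{DI2}.

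\item[(d)] \emph{The orthant, including the critical case.} $D=(0,\infty)^d$, $\sigma$ is constant, and $\gamma$ is generated as in (b) by $R=I-Q$, where $Q$ has zero diagonal. The matrix $R$ is completely-$\mathcal S$, that is, each principal submatrix maps some positive vector to a positive vector. Moreover, there are $v_i>0$ with $\sum_iv_i|Q_{ij}|\le v_j$ for all $j$. Such weights exist if $|Q|$ has spectral radius less than one, or is irreducible with spectral radius one.
\end{itemize}

\begin{lem}\label{det}
In settings (a) and (d) there is $A\ge1$ with the following property. Let $y,y'$ be paths in $\bar D$ with reflection terms $\eta,\eta'$ such that $dy=dw+d\eta$ and $dy'=dw+dh+d\eta'$, where $w$ is continuous and $h$ is a path as in \eqref{pert}. Then
\begin{equation}\label{BV}
|y_t-y'_t|\le A\big(|y_s-y'_s|+|h|_{s,t}\big)\quad\text{whenever }s\le t\text{ and }|\eta|_{s,t}+|\eta'|_{s,t}\le1.
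\end{equation}
\end{lem}

\begin{proof}
The path $z=y'-y$ has bounded variation, and its jumps are those of $h$.

In (a), we have $(x-x')\cdot\nu\le|x-x'|^2/(2r_0)$ for $x\in\p D$, $\nu\in\gamma(x)$ and $x'\in\bar D$. For convex $D$ we may take $r_0=1$. Hence
\[
|z_t|\le|z_s|+|h|_{s,t}+\frac1{2r_0}\int_s^t|z_u|\,\big(d|\eta|_u+d|\eta'|_u\big),
\]
and Gronwall's inequality applies.

In (d), the transpose of $R$ is also completely-$\mathcal S$ \cite{RW}. So for every set of columns of $R$ there is a vector having a positive inner product with each of them. Thus vectors in $\gamma(x)$ are combinations of columns with bounded nonnegative coefficients. We may therefore write $\eta=Rk$, where $k_i$ is continuous, nondecreasing, and increases only when $y_i=0$. Write $\eta'=Rk'$ in the same way, and put $q=k'-k$ and $g=h-Qq$. Then $dz_i=dq_i+dg_i$.

Consider an interval without jumps. On $\{z_i\ne0\}$ we have $\operatorname{sgn}(z_i)\,dq_i=-|dq_i|$. On $\{z_i=0\}$ the measure $dz_i$ vanishes, so $|dq_i|=|dg_i|$. In both cases,
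\[
\operatorname{sgn}(z_i)\,dz_i+|dq_i|\le|dg_i|\le|dh_i|+\sum_j|Q_{ij}|\,|dq_j| .
\]
Multiply by $v_i$ and sum over $i$. The terms in $q$ on the right are absorbed by those on the left. Adding the jumps, we get $\sum_iv_i|z_i(t)|\le\sum_iv_i\big(|z_i(s)|+|h_i|_{s,t}\big)$.
\end{proof}

\begin{thm}\label{classes}
In each of the settings (a)--(d), equation \eqref{sde} has a unique strong solution for every bounded Borel $b$ and every $x\in\bar D$.
\end{thm}

\begin{proof}
All these domains satisfy a uniform exterior cone condition, and hence (E).

The driftless equation is solvable by \cite{Ce,Sa} in (a), by Picard iteration in (b), and by \cite{DI2} in (c). In (d), the Skorokhod problem is solvable for every continuous path \cite{BK}. Its solution is unique by Lemma \ref{det}, and so is non-anticipating.

It remains to check (S). In (a), condition (T) holds with $f_r=r^2+|x-y|^2$. In (b), condition (L) is assumed. In (c), Dupuis and Ishii \cite[Theorem 3.2]{DI2} construct functions $f^{\e}$ with
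\[
|x-y|^2/\e\le f^\e(x,y)\le C(\e+|x-y|^2/\e),
\]
such that $\e f^\e$ satisfies the gradient, Hessian and boundary bounds of (T) with $r=\e$. So (T) holds with $f_r=r^2+rf^r$. In these three cases Lemma \ref{crit} gives (S). In (d), condition (S) follows from \eqref{BV} with $\Lambda=2A$. Now apply Theorem \ref{main}.
\end{proof}

\section{Path-by-path uniqueness}

In this section, $\sigma$ is constant and $\gamma$ does not depend on time. For a fixed path $w=\sigma W(\omega)$ we study the deterministic equation
\begin{equation}\label{ode}
y_t=x+w_t-w_s+\int_s^tb(u,y_u)\,du+\eta_t\in\bar D,\qquad t\ge s,
\end{equation}
where $\eta$ is a reflection term for $y$. Besides (E), we assume:

\begin{itemize}
\item[(D1)] For each $f\in C([0,1];\R^d)$ with $f_0\in\bar D$ there is a unique path $\Gamma(f)$ in $\bar D$ for which $\Gamma(f)-f$ is a reflection term. The map $\Gamma$ is continuous in the uniform norm.
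\item[(D2)] Each $z\in\p D$ has a neighborhood $U$ and a vector $e$ such that $e\cdot\nu\ge1$ for all $x\in U\cap\p D$ and $\nu\in\gamma(x)$.
\item[(D3)] The conclusion \eqref{BV} of Lemma \ref{det} holds.
\end{itemize}

These conditions hold in settings (a) and (d). In (a), condition (D1) is proved in \cite{Ce,Sa}. Condition (D2) follows from (B), and for convex $D\supset B(a,r)$ one can take $e=2(a-z)/r$. In (d), condition (D2) was noted in the proof of Lemma \ref{det}. There (D1) follows from uniqueness, the Arzel\`a--Ascoli theorem, and the bound of \cite{BK} on the oscillation of $k$ by a multiple of that of $f$ on every interval.

Since (D3) implies (S), Theorem \ref{main} provides a strong solution from every initial time and point. We first show that two adapted solutions stay close with very high probability.

\begin{lem}\label{twopoint}
There is $\e_1\in(0,1]$ such that the following holds. Let $X,X'$ be adapted solutions on $[s,\infty)$ with the same $W$. Then for $T\le1$, $\delta\in(0,1)$ and every integer $m\ge1$,
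\[
P\Big(|\xi_s|\le\delta,\ \ |L|_{s,s+T}+|L'|_{s,s+T}\le\e_1,\ \ \sup_{[s,s+T]}|\xi|>\delta^{9/10}\Big)\le C(m)\,\delta^m .
\]
\end{lem}

\begin{proof}
Put $a=(A+1)C_1$ and $\e_1=1\wedge(40aC_0C_2)^{-1}$. Let $\lambda=\lambda(a,40m)$. We may assume that $\delta$ is small in terms of $m$, and we use the construction of Section 4 with $S=s$.

Suppose that the first two inequalities in the event hold. By (D3), applied to $X$ and $Y$, and by Lemma \ref{pseudo},
\[
|\xi_t|\le A\delta+a\sum_{\tau_j<t}\kappa_j(\delta+|\xi_{\tau_j}|),\qquad s\le t\le s+T.
\]
The discrete Gronwall inequality gives $\delta+|\xi_t|\le(A+1)\delta\prod_{\tau_j<t}(1+a\kappa_j)$.

Apply the maximal inequality to the supermartingale of Lemma \ref{cost}(ii), with exponent $40m$. Outside an event of probability $\delta^m$, we get for all $t\le s+T$
\[
\prod_{\tau_j<t}(1+a\kappa_j)\le\delta^{-1/40}\exp\big(aC_2(J^\delta_{s,s+T}+2\lambda)\big).
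\]
By \eqref{J} and the choice of $\e_1$, the right side is at most $C(m)\delta^{-2/40}e^{aC_2(\Theta+\Theta')}$. By Proposition \ref{logocc}, the last exponential is at most $\delta^{-1/40}$ outside an event of probability $C(m)\delta^m$. Then $|\xi_t|\le C(m)\delta^{37/40}\le\delta^{9/10}$.
\end{proof}

Away from the boundary we use an averaging estimate of Davie \cite[Section 3]{Da}. It is stated with the bound $C\Delta^{4/3}$ in \cite[Section 3]{Sh}. The normalizations made in those papers are removed by scaling and translation.

\begin{lem}[Davie]\label{davie}
For almost every $w$ and every $N$, the following holds for all large $n$, with $\Delta=2^{-n}$. If $I\subset[0,N]$ is a dyadic interval of length $\Delta$, and $g,g':I\to B(0,N)$ are $N$-Lipschitz with $\sup_I|g-g'|\le N\Delta$, then
\[
\Big|\int_I\big(b(t,w_t+g_t)-b(t,w_t+g'_t)\big)dt\Big|\le\Delta^{5/4}.
\]
\end{lem}

The comparison with a chain of adapted solutions in the next proof follows Shaposhnikov \cite{Sh}. Lemma \ref{davie} does not apply on intervals where reflection occurs, and the new point is to show that such intervals are few.

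\begin{thm}\label{pbp}
Let $\sigma$ be constant, let $b$ be bounded and Borel, and assume (E) and (D1)--(D3). Then for almost every Brownian path, equation \eqref{ode} has exactly one solution $t\mapsto\Phi_{s,t}(x)$ for every $s\ge0$ and $x\in\bar D$. The map $\Phi$ is continuous in $(s,t,x)$, and $\Phi_{t,u}\circ\Phi_{s,t}=\Phi_{s,u}$ for $s\le t\le u$. In particular, this holds in settings (a) and (d).
\end{thm}

\begin{proof}
\emph{Step 1: the exceptional set.} Let $\Delta=2^{-n}$, $A_1=A(1+2\|b\|_\infty)$ and $A_2=A_1+2$. Choose a $\Delta^2$-net in $\bar D\cap B(0,n)$ with at most $Cn^d\Delta^{-2d}$ points. A \emph{net solution} of level $n$ is the strong solution started from a point of this net at a grid time in $\Delta\mathbb Z\cap[0,n]$. The number of net solutions is polynomial in $1/\Delta$. By Lemmas \ref{occ} and \ref{twopoint} and the Borel--Cantelli lemma, the following hold almost surely for all large $n$.

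\begin{itemize}
\item[(G1)] A net solution $(X,L)$ started at time $t$ spends a time at most $C\Delta|L|_{t,t+\Delta}+n^2\Delta^2$ in $\{\rho\le A_2\Delta\}$ during $[t,t+\Delta]$.
\item[(G2)] The event in Lemma \ref{twopoint} does not occur for any two net solutions, any grid time $s\le n$ at which both are defined, any $T\in\{2^{-1},\dots,2^{-n}\}$ and any $\delta\in\{A_2\Delta,\,3\Delta^{5/4}\}$.
\end{itemize}

Fix a path for which these properties and Lemma \ref{davie} hold, all net solutions solve \eqref{ode}, and $w$ is locally H\"older continuous of order $2/5$. From now on, constants may depend on this path and on the number $N$ below.

\emph{Step 2: compactness.} Let $\mathcal A_N$ be the set of paths
\[
y_t=x+w_t-w_s+g_t+\eta_t\in\bar D,\qquad s\le t\le s+1,
\]
where $s\le N$, $|x|\le N$, $g$ is $\|b\|_\infty$-Lipschitz with $g_s=0$, and $\eta$ is a reflection term. By (D1), the shifted paths $y_{s+\cdot}$ form a compact set. Choose $N'\ge N+1$ so that they are bounded by $N'-1$.

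The paths in $\mathcal A_{N'}$ and their reflection terms are bounded and equicontinuous. On a short interval, such a path either avoids $\p D$ or stays in one of finitely many neighborhoods from (D2). Hence there is $T_*\in\{2^{-i}:i\ge1\}$ such that, for all paths in $\mathcal A_{N'}$,
\begin{equation}\label{short}
|\eta|_{t,u}\le C|\eta_u-\eta_t|\le\e_1/2\qquad(0\le u-t\le T_*).
\end{equation}
Let $y\in\mathcal A_N$, and let $t_0<t_1<\cdots$ be the grid times in $[s,s+1]$. For large $n$, choose a net solution $(X^j,L^j)$ started at time $t_j$ within $\Delta^2$ of $y_{t_j}$. On $[t_j,t_j+1]$ it belongs to $\mathcal A_{N'}$. By (D3),
\begin{equation}\label{local}
|X^j-y|\le A_1\Delta\quad\text{on }[t_j,t_j+\Delta]\cap[s,s+1].
\end{equation}

\emph{Step 3: time near the boundary.} By \eqref{local}, the increments of $L^j$ and $\eta$ over $[t_j,t_{j+1}]$ differ by at most $C\Delta$. So \eqref{short} gives $|L^j|_{t_j,t_{j+1}}\le C(|\eta|_{t_j,t_{j+1}}+\Delta)$. Using \eqref{local} and (G1), and summing over $j$, we see that $y$ spends a time at most $Cn^2\Delta$ in $\{\rho\le\Delta\}$. This holds for all large $n$. Hence for all small $r$, uniformly in $y\in\mathcal A_N$,
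\begin{equation}\label{time}
\int_s^{s+1}1_{\{\rho(y_u)\le r\}}\,du\le Cr\log^2(1/r).
\end{equation}

\emph{Step 4: uniqueness.} Let $y\in\mathcal A_N$ solve \eqref{ode}. For large $n$, the oscillation of $w$ plus a $\|b\|_\infty$-Lipschitz path over a grid interval is at most $\frac12\Delta^{1/3}$. Call $j$ \emph{bad} if $\rho(y_{t_j})\le\Delta^{1/3}$.

If $j$ is bad, then $\rho(y)\le2\Delta^{1/3}$ throughout $[t_j,t_{j+1}]$, because $\eta$ is constant between visits to $\p D$. By \eqref{time}, there are at most $Cn^2\Delta^{-2/3}$ bad indices. For these we use the bound $|X^j_{t_{j+1}}-X^{j+1}_{t_{j+1}}|\le A_2\Delta$, which follows from \eqref{local}.

If $j$ is not bad, neither $y$ nor $X^j$ meets $\p D$ during $[t_j,t_{j+1}]$. Lemma \ref{davie} then applies to $y-w$ and $X^j-w$, and gives
\[
|X^j_{t_{j+1}}-X^{j+1}_{t_{j+1}}|\le2\Delta^2+\Delta^{5/4}\le3\Delta^{5/4}.
\]

Fix $t\in(s,s+T_*]$, and let $t_k$ be the last grid time not exceeding $t$. By (G2), \eqref{short} and \eqref{local},
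\[
|X^0_t-y_t|\le\sum_{j<k}|X^j_t-X^{j+1}_t|+|X^k_t-y_t|
\le C\big(n^2\Delta^{\frac9{10}-\frac23}+\Delta^{\frac98-1}+\Delta\big),
\]
which tends to $0$ as $n\to\infty$.

Let $\hat y$ be another solution from $(s,x)$, with net solutions $\hat X^j$. By (D3), $|X^0_{t_0}-\hat X^0_{t_0}|\le A_2\Delta$, so $|X^0_t-\hat X^0_t|\to0$ by (G2). Thus $y=\hat y$ on $[s,s+T_*]$. Since $s$, $x$ and $N$ are arbitrary, two solutions can never separate.

\emph{Step 5: existence and continuity.} Let $(s_i,x_i)\to(s,x)$, and let $y^i$ solve \eqref{ode} from $(s_i,x_i)$. By Step 2, along a subsequence the shifted paths and their drift integrals converge uniformly to those of some $y\in\mathcal A_N$, with Lipschitz part $g$.

Let $I\subset(s,s+1)$ be a compact dyadic interval on which $y$ stays in $D$. For large $i$, the paths $y^i-w$ are uniformly Lipschitz on $I$, and they converge uniformly to $y-w$. Summing Lemma \ref{davie} over dyadic subintervals shows that $\int_Ib(u,y^i_u)\,du\to\int_Ib(u,y_u)\,du$. By \eqref{time}, $y$ spends zero time on $\p D$. Hence $\dot g_u=b(u,y_u)$ for a.e.\ $u$, and $y$ solves \eqref{ode} on $[s,s+1]$.

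The starting data of the net solutions are dense, so a solution exists from every $(s,x)$, and it extends to $[s,\infty)$ by concatenation. The same compactness argument, combined with uniqueness, gives the continuity of $\Phi$. The semiflow property follows from uniqueness.
\end{proof}

\section{Appendix}

Here we show that Theorem \ref{main} needs a quantitative hypothesis such as (S). The construction uses a cascade of time intervals accumulating at $0$, as in Tsirelson's example \cite{Ts}.

\begin{thm}\label{ex}
Let $D=\{x\in\R^3:x_3>0\}$ and $\sigma=I$. There are a bounded H\"older continuous function $\phi$ on $[0,\infty)\times\R$ and a drift $b\in C_b^\infty([0,\infty)\times\bar D;\R^3)$ such that, for reflection in the direction $(\phi(t,x_2),0,1)$:

$(\mathrm i)$ the driftless equation has a unique strong solution from every point;

$(\mathrm{ii})$ equation \eqref{sde} with drift $b$ and $x=0$ has no strong solution.
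\end{thm}

\begin{proof}
For any bounded Borel $\phi$ and any continuous driving path $w$, the Skorokhod problem has the unique solution
\[
y^1_t=w^1_t+\int_0^t\phi(s,w^2_s)\,dK_s,\qquad y^2=w^2,\qquad y^3=w^3+K,
\]
where $K_t=\sup_{s\le t}(-w^3_s)^+$. This proves (i). By Girsanov's theorem, the joint law of $(X,W)$ in \eqref{sde} is then unique. So if a strong solution $F$ exists, every solution satisfies $X=F(W)$.

We first define the coefficients. Put
\[
t_k=e^{-k^2},\quad\lambda_k=\exp\big((10/9)^k\big),\quad I_k=[t_k,\tfrac12t_{k-1}],\quad I'_k=[\tfrac12t_{k-1},t_{k-1}].
\]
Let $b(t,x)=(0,\chi(t)\psi(x_1),0)$. Here $\psi\in C_b^\infty$ satisfies $\psi(u)=u$ for $|u|\le1$. The function $\chi$ is a sum of rescaled copies of one smooth bump, supported in the intervals $I'_k$, $k\ge1$, with $\int_{I'_k}\chi=e^{-k^3}$. It is smooth at $0$ as well.

Let $\chi_{kj}(t)=(1-|\lambda_k^3t-j|)^+$, where $j$ runs over the integers for which this function is supported in $I_k$. We choose $\phi$ at random:
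\[
\phi(t,u)=\sum_{k\ge1}\lambda_k^{-1/8}\sum_j\chi_{kj}(t)\operatorname{Re}\big(U_{kj}e^{i\omega_ku}\big).
\]
The real and imaginary parts of $U_{kj}$ are standard Gaussian, $\omega_k$ is uniform on $[0,\lambda_k]$, and all these variables are independent. Almost surely $\max_j|U_{kj}|\le\log\lambda_k$ for large $k$. Hence $\phi$ is bounded and H\"older continuous of order $1/25$.

Next we perturb the noise. Let $B$ be a Brownian motion independent of $\phi$, let $X$ be the driftless solution from $0$ driven by $B$, and put $W=B-\int_0^\cdot b(t,X_t)\,dt$. For each fixed $\phi$, the pair $(X,W)$ solves \eqref{sde} under an equivalent measure.

Let $h^n$ move linearly from $0$ to $(0,\lambda_n^{-1},0)$ on $I'_{n+1}$ and be constant elsewhere. Let $X^n$ agree with $X$ up to time $\frac12t_n$, and then solve \eqref{sde} with $W+h^n$ in place of $W$. It is given explicitly, since on each $I_k$ and $I'_k$ either $b$ or $\phi$ vanishes.

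The Cameron--Martin norm of $h^n$ tends to $0$. So if a strong solution $F$ exists for a given $\phi$, then $X^n=F(W+h^n)\to F(W)=X$ in probability, by the Cameron--Martin and Lusin theorems. By dominated convergence, it therefore suffices to find $k_0$ such that, under the joint law of $B$ and $\phi$,
\begin{equation}\label{sep}
P\big(|X^n_{t_{k_0}}-X_{t_{k_0}}|\ge\lambda_{k_0}^{-1}\big)\ge\tfrac12\qquad\text{for all }n>k_0 .
\end{equation}

Define $u_n=0$, $v_n=\lambda_n^{-1}$, and for $k\le n$,
\begin{align*}
u_{k-1}&=u_k+\int_{I_k}\big(\phi(t,B^2_t+v_k)-\phi(t,B^2_t)\big)dK_t,\\
v_{k-1}&=v_k+e^{-k^3}u_{k-1}.
\end{align*}
On the event $\{\sup_{t\le t_{k_0}}|B^1_t|+\|\phi\|_\infty K_{t_{k_0}}\le1\}$, we have $X^n_{t_k}-X_{t_k}=(u_k,v_k,0)$ for $k_0\le k\le n$. The probability of this event tends to $1$ as $k_0\to\infty$.

The pair $(u_k,v_k)$ depends only on $B$ and on the random coefficients with index larger than $k$. Given these and $\omega_k$, the variable $v_{k-1}$ is Gaussian with variance
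\[
s_k^2=e^{-2k^3}\lambda_k^{-1/4}\,|e^{i\omega_kv_k}-1|^2\sum_j\Big|\int\chi_{kj}(t)e^{i\omega_kB^2_t}\,dK_t\Big|^2 .
\]
Let $\Omega_k$ be the event, depending only on $B$, that
\begin{itemize}
\item $B^2$ oscillates by at most $\lambda_k^{-1}$ on the support of each $\chi_{kj}$;
\item $K_{t_{k-1}/4}-K_{2t_k}\ge\sqrt{t_k}$;
\item $\int\chi_{kj}\,dK>0$ for at most $k^2\lambda_k^{3/2}$ indices $j$.
\end{itemize}
Then $\sum_kP(\Omega_k^c)<\infty$. For the first condition this follows from Gaussian tails. For the second, $K_t$ has the law of $|B^1_t|$, and $t_{k-1}/t_k=e^{2k-1}$. For the third, the arcsine law gives $P(\int\chi_{kj}\,dK>0)\le Cj^{-1/2}$, and we use Markov's inequality.

For large $k$, $\sum_j\chi_{kj}=1$ on $[2t_k,t_{k-1}/4]$. So on $\Omega_k$, by the Cauchy--Schwarz inequality, the sum in $s_k^2$ is at least
\[
\tfrac14\sum_j\Big(\int\chi_{kj}\,dK\Big)^2\ge\tfrac14\,t_k\,k^{-2}\lambda_k^{-3/2}.
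\]
If $|v_k|\ge\lambda_k^{-1}$, then $|e^{i\omega_kv_k}-1|\ge k^{-2}$ except with conditional probability $Ck^{-2}$. When all these conditions hold, $s_k\ge\lambda_k^{-7/8-o(1)}$. Since $\lambda_{k-1}=\lambda_k^{9/10}$, we conclude that
\[
P\big(|v_k|\ge\lambda_k^{-1},\ |v_{k-1}|<\lambda_{k-1}^{-1}\big)\le P(\Omega_k^c)+Ck^{-2}+\lambda_k^{-1/40+o(1)}.
\]
The right side is summable in $k$ and does not depend on $n$. As $v_n=\lambda_n^{-1}$, this proves \eqref{sep} for large $k_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} Bass R F. Diffusions and elliptic operators. Springer, 1998.

\bibitem{BB} Bass R F, Burdzy K. Uniqueness for the Skorokhod problem in an orthant: critical cases. Preprint, 2024.

\bibitem{BK} Bernard A, El Kharroubi A. R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\R^n$. Stochastics and Stochastics Reports, 1991, 34: 149--167.

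\bibitem{Ce} C\'epa E. Probl\`eme de Skorohod multivoque. The Annals of Probability, 1998, 26: 500--532.

\bibitem{Da} Davie A M. Uniqueness of solutions of stochastic differential equations. International Mathematics Research Notices, 2007, rnm124.

\bibitem{DI1} Dupuis P, Ishii H. On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. Stochastics and Stochastics Reports, 1991, 35: 31--62.

\bibitem{DI2} Dupuis P, Ishii H. SDEs with oblique reflection on nonsmooth domains. The Annals of Probability, 1993, 21: 554--580. Correction, 2008, 36: 1992--1997.

\bibitem{HR} Harrison J M, Reiman M I. Reflected Brownian motion on an orthant. The Annals of Probability, 1981, 9: 302--308.

\bibitem{HMY} Hino M, Matsuura K, Yonezawa M. Pathwise uniqueness and non-explosion property of Skorohod SDEs with a class of non-Lipschitz coefficients and non-smooth domains. arXiv:2008.08435.

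\bibitem{Kr} Krylov N V. Controlled diffusion processes. Springer, 1980.

\bibitem{Ku} Kurtz T G. The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. Electronic Journal of Probability, 2007, 12: 951--965.

\bibitem{LSU} Lady\v zenskaja O A, Solonnikov V A, Ural'ceva N N. Linear and quasi-linear equations of parabolic type. American Mathematical Society, 1968.

\bibitem{LS} Lions P L, Sznitman A S. Stochastic differential equations with reflecting boundary conditions. Communications on Pure and Applied Mathematics, 1984, 37: 511--537.

\bibitem{MR} Mar\'{\i}n-Rubio P, Real J. Some results on stochastic differential equations with reflecting boundary conditions. Journal of Theoretical Probability, 2004, 17: 705--716.

\bibitem{RW} Reiman M I, Williams R J. A boundary property of semimartingale reflecting Brownian motions. Probability Theory and Related Fields, 1988, 77: 87--97.

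\bibitem{Sa} Saisho Y. Stochastic differential equations for multi-dimensional domain with reflecting boundary. Probability Theory and Related Fields, 1987, 74: 455--477.

\bibitem{Sh} Shaposhnikov A V. Some remarks on Davie's uniqueness theorem. Proceedings of the Edinburgh Mathematical Society, 2016, 59: 1019--1035. Correction, arXiv:1703.06598.

\bibitem{Ta} Tanaka H. Stochastic differential equations with reflecting boundary condition in convex regions. Hiroshima Mathematical Journal, 1979, 9: 163--177.

\bibitem{Ts} Tsirelson B S. An example of a stochastic differential equation having no strong solution. Theory of Probability and Its Applications, 1975, 20: 416--418.

\bibitem{Ve} Veretennikov A Yu. On strong solutions and explicit formulas for solutions of stochastic integral equations. Mathematics of the USSR-Sbornik, 1981, 39: 387--403.

\bibitem{Wa} Wang F-Y. Distribution dependent reflecting stochastic differential equations. arXiv:2106.12737.

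\bibitem{YZ} Yang S, Zhang T. Strong solutions to reflecting stochastic differential equations with singular drift. arXiv:2002.12150.

\bibitem{Zh} Zhang T S. On the strong solutions of one-dimensional stochastic differential equations with reflecting boundary. Stochastic Processes and Their Applications, 1994, 50: 135--147.

\bibitem{XZ} Zhang X. Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients. Electronic Journal of Probability, 2011, 16: 1096--1116.

\bibitem{Zv} Zvonkin A K. A transformation of the phase space of a diffusion process that removes the drift. Mathematics of the USSR-Sbornik, 1974, 22: 129--149.

\end{thebibliography}
\end{document}
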